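# An elementary proof of Humphreys' conjecture on blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Gordon proved that the blocks of a reduced enveloping algebra of a reductive Lie algebra are indexed by Weyl group orbits, as Humphreys had conjectured. We prove their theorem, for all $p$-characters, by a direct calculation in baby Verma modules. The proof needs no description of the centre, no geometry of nilpotent orbits, no semicontinuity theorem and no Morita reduction. For nilpotent $p$-characters and simply connected derived group, it works in every positive characteristic.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be its Lie algebra, $\Phi$ its root system and $W$ its Weyl group. For $\alpha\in\Phi$, let $h_\alpha\in\mathfrak h$ be the differential of the coroot $\alpha^\vee$. The *standard hypotheses* are:

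- **(A)** the derived group of $G$ is simply connected;
- **(B)** $p$ is good for $\Phi$;
- **(C)** $\mathfrak g$ has a non-degenerate $G$-invariant bilinear form.

Our only standing assumption is

- **(H)** $h_\alpha\ne0$ for all $\alpha\in\Phi$.

This follows from (A). It also holds for every $G$ when $p$ is odd, since $\alpha(h_\alpha)=2$.

Write $U=U(\mathfrak g)$. For $\chi\in\mathfrak g^*$, the reduced enveloping algebra $U_\chi$ is the quotient of $U$ by the ideal generated by the central elements $x^p-x^{[p]}-\chi(x)^p$, $x\in\mathfrak g$. After conjugating $\chi$ we may assume $\chi(\mathfrak n^+)=0$ (see §2). Put
$$\Lambda_\chi=\{\lambda\in\mathfrak h^*:\lambda(h)^p-\lambda(h^{[p]})=\chi(h)^p\text{ for all }h\in\mathfrak h\},$$
$$W_\chi=\langle s_\alpha:\alpha\in\Phi,\ \chi(h_\alpha)=0\rangle .$$
Each $\lambda\in\Lambda_\chi$ gives a baby Verma module $Z_\chi(\lambda)=U_\chi\otimes_{U_\chi(\mathfrak h\oplus\mathfrak n^+)}k_\lambda$. The dot action of $W$ is $w\bullet\lambda=w\lambda+(w\rho-\rho)$, where $\rho$ is the half-sum of the positive roots. It makes sense for every $p$, because $w\rho-\rho\in\mathbb Z\Phi$.

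**Theorem.** *Assume* (H), *and let $\chi\in\mathfrak g^*$ vanish on $\mathfrak n^+$.*

**(a)** *Each $Z_\chi(\lambda)$ belongs to a single block $B_\chi(\lambda)$ of $U_\chi$, and every block arises in this way.*

**(b)** *For $\lambda,\nu\in\Lambda_\chi$,*
$$\nu\in W_\chi\bullet\lambda\ \Longrightarrow\ B_\chi(\lambda)=B_\chi(\nu)\ \Longrightarrow\ \nu\in W\bullet\lambda .$$

**(c)** *Suppose that* (A), (B), (C) *hold, or that $\chi$ is nilpotent, meaning $\chi(\mathfrak h)=0$. Then $B_\chi(\lambda)\mapsto W\bullet\lambda$ is a bijection from the blocks of $U_\chi$ to the $W\bullet$-orbits in $W\Lambda_\chi$. Two simple $U_\chi$-modules lie in the same block if and only if $U^G$ acts on them by the same character.*

### Previous results

Part (c) under the standard hypotheses, with $p$ odd, is the block theorem of Brown and Gordon [BG, Theorem 3.18]. It confirmed the conjecture in [Hu, §18]. Their proof extends Veldkamp's description of the centre of $U$ and then applies Müller's theorem on rings that are finite over their centres. We do not treat the results of [BG] on ramification or quantum groups.

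The simplest earlier proof I know is Gordon's [Go, Theorem 3.6], which also allows $p=2$. Versions appear in [J2, C.5] and [We]. As presented in [We], it has these steps:

1. Reduce to nilpotent $\chi$, using the Jordan decomposition and the Kac–Weisfeiler–Friedlander–Parshall Morita equivalence [FP].
2. Treat regular nilpotent $\chi$, for which baby Verma modules are indecomposable.
3. Use $\mathfrak g\cong\mathfrak g^*$ and the density of the regular orbit in the nilpotent cone.
4. Apply Gabriel's semicontinuity theorem for the number of blocks [Ga].

That proof also uses two classical facts. One is the linkage principle [KW], which is the second implication in (b). The other identifies $W_\chi$ with the stabiliser of $\chi|_{\mathfrak h}$.

For nilpotent $\chi$, Braun [Br] proved the conjecture for $\mathfrak{sl}_n$ with $p\mid n$. Westaway [We] asked what happens when (B) or (C) is dropped. He proved the nilpotent case under (A) and (C), and for $G_2$ with $p=3$. Some hypothesis in (c) is necessary: Braun found a non-nilpotent counterexample for $\mathfrak{sl}_3$ with $p=3$ (see [We, Remark 3]).

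### What is new

Steps 1–4 are replaced by the two short calculations in §§3–4.

The main difficulty is (a), because baby Verma modules can be decomposable [J1, 6.9]. We prove it for all $\chi$ at once, using only the Poincaré–Birkhoff–Witt (PBW) theorem and linear algebra. Gordon deforms $\chi$ inside the nilpotent cone. We deform the highest weight instead, and then the positive root vectors act, to leading order, as partial derivatives.

As a by-product, the nilpotent case needs neither (B) nor (C), which answers Westaway's question. Cases not covered by the results above include $F_4$ and $E_7$ with $p=2$, and $E_6$ with $p=3$.

For completeness, §5 reproves the two classical facts. Apart from the basic theory of reductive groups and enveloping algebras, we quote only Harish-Chandra's theorem in characteristic zero and the description of point stabilisers in affine reflection groups. Both are used only in §5.

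Several ideas are borrowed. The role of (a), and the use of a deformation, come from [Go, J2, We]. Deforming highest weights is Jantzen's technique (see [AJS]). Step 2 of §3 is a variant of Rudakov's theorem that generic baby Verma modules are simple [Ru]. Lifting idempotents by $p$-th powers is a standard device, and the singular vectors in §4 are the usual rank-one ones.

## 2. Conventions

Let $T$ be the maximal torus with Lie algebra $\mathfrak h$, and let $X$ and $Y$ be its character and cocharacter lattices. Then $\mathfrak h=Y\otimes k$ and $\mathfrak h^*=X\otimes k$. We write $\mathfrak g=\mathfrak g_{\mathbb Z}\otimes k$, where $\mathfrak g_{\mathbb Z}=Y\oplus\bigoplus_{\alpha\in\Phi}\mathbb Ze_\alpha$ is the Chevalley form. Put $f_\alpha=e_{-\alpha}$. Then $[e_\alpha,f_\alpha]=h_\alpha$, $e_\alpha^{[p]}=0$, and $y^{[p]}=y$ for $y$ in the image of $Y$. The root subgroup element $x_\alpha(c)$ acts on $\mathfrak g$ by the specialisation of $\exp(c\operatorname{ad}e_\alpha)$.

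By (H) we can fix $\mu\in\mathfrak h^*$ with
$$\mu(h_\beta)\neq0\qquad\text{for all }\beta\in\Phi .$$

We recall the usual argument that every element of $\mathfrak g^*$ has a conjugate in $(\mathfrak n^+)^\perp$. Extend $\mu$ by zero on $\mathfrak n^\pm$. For $\beta,\gamma>0$ we have $(f_\beta\cdot\mu)(e_\gamma)=\delta_{\beta\gamma}\mu(h_\beta)$. So the action map $G\times(\mathfrak n^+)^\perp\to\mathfrak g^*$ has surjective differential at $(1,\mu)$, and its image is dense. The image is also closed, because $(\mathfrak n^+)^\perp$ is stable under a Borel subgroup and the flag variety is complete.

From now on $\chi(\mathfrak n^+)=0$. The set $\Lambda_\chi$ is defined by the equations $\lambda(y)^p-\lambda(y)=\chi(y)^p$ for $y\in Y$. It is therefore a coset of $X/pX$, and $w\bullet\Lambda_\chi=w\Lambda_\chi$. The same equations show that, for $\lambda\in\Lambda_\chi$,
$$w\bullet\lambda\in\Lambda_\chi\iff w\text{ fixes }\chi|_{\mathfrak h}.\tag{1}$$
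In particular $W_\chi$ preserves $\Lambda_\chi$.

A *singular vector* is a non-zero $\mathfrak h$-weight vector killed by $\mathfrak n^+$. The module $Z_\chi(\lambda)$ is generated by a singular vector $v_\lambda$. By PBW it has the basis
$$f^av_\lambda=\prod_{\beta>0}f_\beta^{a_\beta}\,v_\lambda\qquad(0\le a_\beta<p),$$
with the product taken in a fixed order. A singular vector of weight $\lambda$ in a $U_\chi$-module $V$ has $\lambda\in\Lambda_\chi$ and gives a non-zero map $Z_\chi(\lambda)\to V$. Every simple $U_\chi$-module contains a singular vector, by Engel's theorem, since the elements of $\mathfrak n^+$ act nilpotently.

A non-zero module *belongs to* a block if the idempotent of that block acts on it as the identity.

## 3. A baby Verma module belongs to one block

**Proposition 1.** *Every central idempotent $\varepsilon$ of $U_\chi$ acts on $Z_\chi(\lambda)$ as a scalar.*

*Proof.* **Step 1: deform the weight.** Let $\mathfrak n^+$ act on $k[t]$ by zero, and let $h\in\mathfrak h$ act by multiplication by $\lambda(h)+t\mu(h)$. Let $M$ be the quotient of $U\otimes_{U(\mathfrak h\oplus\mathfrak n^+)}k[t]$ by the images of the central elements $f_\beta^p-\chi(f_\beta)^p$, $\beta>0$. Let $v\in M$ be the image of $1\otimes1$.

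The algebra $U$ acts $k[t]$-linearly on $M$. By PBW, $M$ is free over $k[t]$ on the vectors $f^av$ with $0\le a_\beta<p$, and $M/tM=Z_\chi(\lambda)$. Write
$$M=k[t]v\oplus M',\qquad M'=\bigoplus_{a\ne0}k[t]f^av .$$

**Step 2: no non-zero element of $M'$ is killed by $\mathfrak n^+$.** Give $t$ degree $2$ and each $f_\beta$ degree $1$. That is, let $M_d$ be the $k$-span of the vectors $t^jf_{\gamma_1}\cdots f_{\gamma_n}v$ with all $\gamma_i>0$ and $2j+n\le d$. By PBW,
$$\operatorname{gr}M=k[t][F_\beta:\beta>0]/(F_\beta^p:\beta>0),$$
and $f_\beta$ induces multiplication by $F_\beta$. Each spanning vector is an eigenvector of $h\in\mathfrak h$ with eigenvalue in $t\mu(h)+k$. Hence $h-t\mu(h)$ preserves every $M_d$.

We claim that, for $\beta>0$,
$$e_\beta M_d\subseteq M_{d+1},\quad\text{and $e_\beta$ induces }\ t\,\mu(h_\beta)\,\frac{\partial}{\partial F_\beta}\ \text{ on }\operatorname{gr}M.\tag{2}$$
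Use induction on $d$, for all $\beta$ at once. Since $e_\beta$ kills $v$ and commutes with $t$, it suffices to consider
$$e_\beta f_\gamma m=f_\gamma e_\beta m+[e_\beta,f_\gamma]m\qquad(m\in M_{d-1}).$$
If $\gamma\ne\beta$, then $[e_\beta,f_\gamma]$ lies in $\mathfrak n^+$ or $\mathfrak n^-$. The last term then lies in $M_d$, by induction or by definition, and contributes nothing to $M_{d+1}/M_d$. If $\gamma=\beta$, the last term is congruent to $t\mu(h_\beta)m$ modulo $M_d$. This is the Leibniz rule for the operator in (2), so (2) follows.

The leading term of a non-zero $m\in M'$ involves some $F_\beta$. Its derivative in $F_\beta$ is non-zero, because all exponents of $F_\beta$ are less than $p$. So $e_\beta m\ne0$ by (2).

Thus
$$E:M'\to\bigoplus_{\beta>0}M,\qquad m\mapsto(e_\beta m)_\beta,$$
is an injective map of free $k[t]$-modules of finite rank. Take a left inverse over $k(t)$ and clear denominators. This gives a $k[t]$-linear map $D$ and a non-zero $\delta\in k[t]$ with $DE=\delta\cdot\mathrm{id}_{M'}$.

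**Step 3: lift $\varepsilon$.** Let $I$ be the kernel of $U\to U_\chi$, let $u\in U$ be a preimage of $\varepsilon$, and let $q>\deg\delta$ be a power of $p$.

Since $\varepsilon$ is central, $[u,U]\subseteq I$. Since $I$ is generated by central elements, it follows that $[u,I^j]\subseteq I^{j+1}$ for all $j$. Therefore
$$[u^q,e_\beta]=(\operatorname{ad}u)^q(e_\beta)\in I^q .$$
We have $IM\subseteq tM$, because $M/tM$ is a $U_\chi$-module. So
$$e_\beta u^qv=-[u^q,e_\beta]v\in t^qM\qquad\text{for all }\beta>0 .$$

Write $u^qv=c(t)v+m$ with $m\in M'$. Then $e_\beta m\in t^qM$ for all $\beta>0$, and so $\delta m=DEm\in t^qM'$. As $q>\deg\delta$, this forces $m\in tM'$. Reducing modulo $t$ gives
$$\varepsilon v_\lambda=\varepsilon^qv_\lambda=c(0)v_\lambda .$$
Since $\varepsilon$ is central and $v_\lambda$ generates $Z_\chi(\lambda)$, the proposition follows. ∎

**Proof of Theorem (a).** The block idempotents are orthogonal and sum to $1$. By Proposition 1, exactly one of them acts on $Z_\chi(\lambda)$ as the identity. This defines $B_\chi(\lambda)$. There are no non-zero maps between modules in different blocks, so:

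> $(*)$ If $V$ belongs to a block and contains a singular vector of weight $\lambda$, then that block is $B_\chi(\lambda)$.

Applying $(*)$ to simple modules shows that every block has the form $B_\chi(\lambda)$. ∎

## 4. Reflections

**Lemma 2.** *If $\beta>0$ and $\chi(h_\beta)=0$, then $B_\chi(s_\beta\bullet\lambda)=B_\chi(\lambda)$ for all $\lambda\in\Lambda_\chi$.*

*Proof.* For a simple root $\alpha$, let $\mathfrak u_\alpha$ be the span of the $e_\gamma$ with $\gamma>0$ and $\gamma\neq\alpha$. Since $[f_\alpha,\mathfrak u_\alpha]\subseteq\mathfrak u_\alpha$, this space kills every vector $f_\alpha^nv_\lambda$.

**Simple $\beta$.** The condition $\chi(h_\beta)=0$ gives $\lambda(h_\beta)\in\mathbb F_p$. Choose $0\le n<p$ with $n=\lambda(h_\beta)+1$ in $k$. The vector $f_\beta^nv_\lambda$ is non-zero. It is killed by $e_\beta$, because
$$e_\beta f_\beta^jv_\lambda=j\,(\lambda(h_\beta)+1-j)\,f_\beta^{j-1}v_\lambda\qquad(j\ge1).$$
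So it is singular of weight $\lambda-n\beta=s_\beta\bullet\lambda$, and $(*)$ applies.

(For nilpotent $\chi$ this already proves the lemma, since the simple reflections generate $W$.)

**General $\beta$.** We use induction on the height of $\beta$, for all $\chi$ at once. If $\beta$ is not simple, choose a simple root $\alpha$ such that $\beta'=s_\alpha\beta$ is positive of smaller height. Then $s_\beta=s_\alpha s_{\beta'}s_\alpha$. If $\chi(h_\alpha)=0$, then also $\chi(h_{\beta'})=0$, and we are done by induction. So assume $\chi(h_\alpha)\ne0$.

For $\theta\in\operatorname{Ad}G$, we may twist a module by letting $x\in\mathfrak g$ act as $\theta(x)$. This is transport along an isomorphism $U_{\chi\circ\theta}\cong U_\chi$, so it matches blocks with blocks. We twist twice.

First take $\theta=\operatorname{Ad}x_\alpha(c)$ with $c=-\chi(f_\alpha)/\chi(h_\alpha)$. This changes neither $\chi|_{\mathfrak h\oplus\mathfrak n^+}$ nor the singular vectors and their weights. By $(*)$, we may therefore replace $\chi$ by $\chi\circ\theta$. Since $\theta(f_\alpha)=f_\alpha+ch_\alpha-c^2e_\alpha$, we now have $\chi(f_\alpha)=0$.

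Next let $\theta$ be given by a representative of $s_\alpha$ in $N_G(T)$, and put $\chi'=\chi\circ\theta$. We have $\theta(\mathfrak n^+)=kf_\alpha\oplus\mathfrak u_\alpha$. So $\chi'(\mathfrak n^+)=0$, and also $\chi'(h_{\beta'})=\chi(h_\beta)=0$.

For any $\nu\in\Lambda_\chi$, the non-zero vector $f_\alpha^{p-1}v_\nu\in Z_\chi(\nu)$ has weight $\nu+\alpha$ and is killed by $f_\alpha$ and $\mathfrak u_\alpha$. In the twisted module it is therefore singular of weight $s_\alpha(\nu+\alpha)=s_\alpha\bullet\nu$. By $(*)$, the twist carries $B_\chi(\nu)$ to $B_{\chi'}(s_\alpha\bullet\nu)$.

In particular it carries $B_\chi(\lambda)$ and $B_\chi(s_\beta\bullet\lambda)$ to
$$B_{\chi'}(s_\alpha\bullet\lambda)\quad\text{and}\quad B_{\chi'}\big(s_{\beta'}\bullet(s_\alpha\bullet\lambda)\big).$$
These are equal by induction. ∎

## 5. Two classical facts

The first fact is the linkage principle [KW]. We obtain it by reduction modulo $p$, in the spirit of [J1, 9.6].

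**Lemma 3.** *If $U^G$ acts on $Z_\chi(\lambda)$ and $Z_\chi(\nu)$ by the same character, then $\nu\in W\bullet\lambda$.*

*Proof.* Use PBW monomials ordered as $\mathfrak n^-,\mathfrak h,\mathfrak n^+$, over $\mathbb Z$, $\mathbb Q$ or $k$. Let $\pi$ be the projection that deletes every monomial involving a root vector. If $z$ has $T$-weight zero, each of its deleted monomials ends in a factor from $\mathfrak n^+$. So an element $z\in U^G$, being central, acts on $Z_\chi(\lambda)$ as the scalar $\pi(z)(\lambda)$.

Let $\phi\in S(Y)$ be a dot-invariant polynomial with integer coefficients. We show that its reduction lies in $\pi(U^G)$. Harish-Chandra's theorem says that $\pi$ maps the centre of $U(\mathfrak g_{\mathbb Q})$ isomorphically onto the dot-invariants in $S(Y\otimes\mathbb Q)$. (See [Bo, VIII, §8.5]; the reductive case follows by splitting off the centre of $\mathfrak g_{\mathbb Q}$.) So $\phi=\pi(z)$ for some central $z\in U(\mathfrak g_{\mathbb Q})$.

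Let $n\geq1$ be minimal with $nz\in U(\mathfrak g_{\mathbb Z})$, and let $\bar z\in U$ be the reduction of $nz$. The element $nz$ has weight zero and is fixed by every $\exp(c\operatorname{ad}e_\alpha)$, identically in $c$. Hence $\bar z\in U^G$.

Suppose $p\mid n$. Then $\bar z\ne0$ by minimality, while $\pi(\bar z)=0$. The top-degree part of $\bar z$ in $S(\mathfrak g)=k[\mathfrak g^*]$ is then a non-zero $G$-invariant function vanishing on $(\mathfrak n^+)^\perp$. This is impossible, since $(\mathfrak n^+)^\perp$ meets every orbit. So $p\nmid n$, and $\pi(n^{-1}\bar z)$ is the reduction of $\phi$.

It follows that $\phi(\lambda)=\phi(\nu)$ for all such $\phi$. Let $y_1,\dots,y_r$ be a basis of $Y$, and let $\tau_0,\dots,\tau_r$ be indeterminates. The coefficients of
$$P_\lambda=\prod_{w\in W}\Big(\tau_0-\sum_{i=1}^r(w\bullet\lambda)(y_i)\,\tau_i\Big)$$
are dot-invariant integer polynomials in $\lambda$. Hence $P_\lambda=P_\nu$, and unique factorisation gives $\nu\in W\bullet\lambda$. ∎

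The second fact is due to Steinberg [St]. It is needed only for non-nilpotent $\chi$, and it is the only place where (B) and (C) are used.

**Lemma 4.** *Under* (A), (B), (C), *every $w\in W$ that fixes $\chi|_{\mathfrak h}$ lies in $W_\chi$.*

*Proof.* By (A), the $h_\alpha$ with $\alpha$ simple are linearly independent. The form in (C) is non-degenerate on $\mathfrak h=\mathfrak g^T$, and invariance gives $(h_\alpha,h)=\alpha(h)(f_\alpha,e_\alpha)$. So the simple roots are linearly independent in $\mathfrak h^*$, which gives $\mathbb Z\Phi\cap pX=p\mathbb Z\Phi$.

Hypothesis (B) means that $\mathbb Z\Phi/\mathbb Z\Psi$ has no $p$-torsion for every integrally closed subsystem $\Psi$ [SS, I.4]. The same then holds for any subset $\Psi$, on replacing it by $\Phi\cap\mathbb Z\Psi$. Therefore
$$\mathbb Z\Psi\cap pX=p\mathbb Z\Psi\qquad\text{for all }\Psi\subseteq\Phi.\tag{3}$$

Write $\chi|_{\mathfrak h}=\sum_{i=1}^n\xi_i\otimes c_i$, with $\xi_i\in X$ and with $c_1,\dots,c_n\in k$ linearly independent over $\mathbb F_p$. Then $w\xi_i-\xi_i\in pX$ for each $i$. Define root subsystems
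$$\Psi_i=\{\alpha\in\Phi:\langle\xi_j,\alpha^\vee\rangle\in p\mathbb Z\text{ for all }j\le i\}.$$
Their Weyl groups satisfy $W(\Psi_0)=W$ and $W(\Psi_n)=W_\chi$.

Suppose $w\in W(\Psi_{i-1})$. Then $w\xi_i-\xi_i\in\mathbb Z\Psi_{i-1}$, so $w\xi_i-\xi_i\in p\mathbb Z\Psi_{i-1}$ by (3). Thus $w$ is the linear part of an element of the affine reflection group $W(\Psi_{i-1})\ltimes p\mathbb Z\Psi_{i-1}$ that fixes $\xi_i\in X\otimes\mathbb R$.

In such a group, the stabiliser of a point is generated by the reflections that fix it [Bo, V, §3.3]. The reflections fixing $\xi_i$ have linear parts $s_\alpha$ with $\alpha\in\Psi_i$. So $w\in W(\Psi_i)$, and by induction $w\in W_\chi$. ∎

## 6. End of the proof of the Theorem

Part (a) was proved in §3, and the first implication in (b) follows from Lemma 2.

The centre of a block is a local algebra, so a central element has a single eigenvalue on all modules in that block. Hence, if $B_\chi(\lambda)=B_\chi(\nu)$, then $U^G$ acts on $Z_\chi(\lambda)$ and $Z_\chi(\nu)$ by the same character. Lemma 3 now gives the second implication in (b).

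For (c), let $\lambda,\nu\in\Lambda_\chi$ with $\nu=w\bullet\lambda$. If $\chi(\mathfrak h)=0$, then $w\in W=W_\chi$. Under (A), (B), (C), we have $w\in W_\chi$ by (1) and Lemma 4. In both cases the following are therefore equivalent:

- $B_\chi(\lambda)=B_\chi(\nu)$;
- $U^G$ acts on $Z_\chi(\lambda)$ and $Z_\chi(\nu)$ by the same character;
- $\nu\in W\bullet\lambda$.

Every block is some $B_\chi(\lambda)$, and every orbit in $W\Lambda_\chi=W\bullet\Lambda_\chi$ meets $\Lambda_\chi$. This gives the bijection. The assertion about simple modules follows because each of them is a quotient of a baby Verma module. ∎

## References

[AJS] H. H. Andersen, J. C. Jantzen, W. Soergel, *Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$*, Astérisque 220 (1994).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapters IV–VI and VII–VIII.

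[Br] A. Braun, *The center of the enveloping algebra of the $p$-Lie algebras $\mathfrak{sl}_n$, $\mathfrak{pgl}_n$, $\mathfrak{psl}_n$, when $p$ divides $n$*, J. Algebra 504 (2018).

[BG] K. A. Brown, I. Gordon, *The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras*, Math. Z. 238 (2001), 733–779; arXiv:math/9911234.

[FP] E. M. Friedlander, B. J. Parshall, *Modular representation theory of Lie algebras*, Amer. J. Math. 110 (1988), 1055–1093.

[Ga] P. Gabriel, *Finite representation type is open*, in Representations of Algebras, Lecture Notes in Math. 488 (1975).

[Go] I. Gordon, *Representations of semisimple Lie algebras in positive characteristic and quantum groups at roots of unity*, in Quantum Groups and Lie Theory, London Math. Soc. Lecture Note Ser. 290 (2001).

[Hu] J. E. Humphreys, *Modular representations of simple Lie algebras*, Bull. Amer. Math. Soc. 35 (1998), 105–122.

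[J1] J. C. Jantzen, *Representations of Lie algebras in prime characteristic*, in Representation Theories and Algebraic Geometry (Montreal, 1997), Kluwer (1998).

[J2] J. C. Jantzen, *Representations of Lie algebras in positive characteristic*, in Representation Theory of Algebraic Groups and Quantum Groups, Adv. Stud. Pure Math. 40 (2004).

[KW] V. Kac, B. Weisfeiler, *Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$*, Indag. Math. 38 (1976), 136–151.

[Ru] A. N. Rudakov, *On representations of classical semisimple Lie algebras of characteristic $p$*, Math. USSR Izv. 4 (1970).

[SS] T. A. Springer, R. Steinberg, *Conjugacy classes*, in Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131 (1970).

[St] R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975), 63–92.

[We] M. Westaway, *A note on Humphreys' conjecture on blocks*, Algebr. Represent. Theory, doi:10.1007/s10468-022-10190-x; arXiv:2111.10909.
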